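\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Non-uniform continuity of the KP-I flow]
{A short proof that the KP-I flow is not uniformly continuous
in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Koch and Tzvetkov showed that uniform continuity of the KP-I flow fails on
bounded subsets of the energy space. We give a short proof, which follows a
single wave packet coefficient of the exact solution and uses no conserved
quantity beyond mass and energy.
\end{abstract}
\subjclass{35Q53, 35B30}
\keywords{KP-I equation, flow map, wave packets.}
\maketitle

\section{Introduction}

When a dispersive equation is solved by the contraction principle, its
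solutions depend on the data in a Lipschitz way. The
Kadomtsev--Petviashvili-I equation
\begin{equation}\label{kp}
u_t+u_{xxx}-\partial_x^{-1}u_{yy}+uu_x=0,
\qquad u=u(t,x,y)\in\R,
\end{equation}
is a basic example where such dependence fails. Here $\partial_x^{-1}$ is the
Fourier multiplier with symbol $(i\xi)^{-1}$. Throughout, $\|\cdot\|$ is the
norm of $L^2(\R^2)$, and unmarked integrals are over $(x,y)\in\R^2$.
The mass $\|u\|^2$ and the energy
\[
E(u)=\frac12\|u_x\|^2+\frac12\|\partial_x^{-1}u_y\|^2-\frac16\int u^3
\]
are invariants of \eqref{kp}. They lead to the energy space $X$ of real
functions for which
\[
\|u\|_X=\|u\|+\|u_x\|+\|\partial_x^{-1}u_y\|<\infty .
\]

Global solutions for regular data with $\partial_x^{-2}u_{yy}\in L^2$ were
constructed by Molinet, Saut and Tzvetkov \cite{MST1} and by Kenig \cite{K}.
Ionescu, Kenig and Tataru \cite{IKT} later obtained a continuous flow on all
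of $X$. The only result that we quote without proof is the following
existence statement.

\begin{quote}
\textbf{(E)} \emph{If $u_0=\partial_x^2f$ with $f\in C_0^\infty(\R^2)$ real,
then \eqref{kp} has a solution $u\in C(\R;X)$, in the sense of distributions,
with $u(0)=u_0$ and with constant mass and energy.}
\end{quote}

\noindent
This is a special case of \cite[Theorem~1.1]{IKT}. Such data are already
covered by \cite{MST1,K}, which also supply the solutions used in \cite{KT2}.

It was shown in \cite{MST2} that the flow map is not of class $C^2$ in Sobolev
spaces. Koch and Tzvetkov \cite[Theorem~1]{KT2}, building on their work
\cite{KT1} on the Benjamin--Ono equation, proved that it is not even uniformly
continuous on bounded subsets of $X$. Our purpose is to give a simpler proof
of their theorem, which we state with an explicit lower bound.

\begin{theorem}[Koch--Tzvetkov]\label{main}
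Equation \eqref{kp} has solutions $u_n,\widetilde u_n\in C(\R;X)$, $n\ge1$,
with
\begin{gather}
\sup_{n\ge1}\,\sup_{|t|\le1}
\big(\|u_n(t)\|_X+\|\widetilde u_n(t)\|_X\big)<\infty,\label{bounded}\\
\lim_{n\to\infty}\|u_n(0)-\widetilde u_n(0)\|_X=0,\label{close}\\
\liminf_{n\to\infty}\|u_n(t)-\widetilde u_n(t)\|_X\ge|\sin t|\ge\frac{|t|}2
\qquad\text{for all }|t|\le1.\label{apart}
\end{gather}
\end{theorem}

The proof in \cite{KT2}, the only earlier one that we know, builds an
approximate solution of the nonlinear equation, estimates its residual, and
compares it with the exact solution in $L^2$. To pass from $L^2$ to the energy
norm, it interpolates with a second order bound, which comes from the third
conservation law of the integrable hierarchy. Robert \cite{R} uses the same
scheme of approximation and interpolation for a periodic fifth order equation.
We do not approximate the oscillating part of the solution at all. We compute
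one linear functional of the solution, which is already controlled by
$\|u_x\|$. As a result, the nonlinear residual, the expansion of
$\partial_x^{-1}$ on oscillating functions, the third conservation law and the
interpolation are no longer needed.

The mechanism, the choice of frequency and the shape of the data are those of
\cite{KT2}. Deriving an ordinary differential equation by testing against a
wave packet is a method of Ifrim and Tataru \cite{IT}. Harrop-Griffiths, Ifrim
and Tataru \cite{HIT} applied it to the decay of small KP-I solutions, and
they too take the packet to be an $x$ derivative. The identity behind
Lemma~\ref{background} is familiar from weak--strong uniqueness arguments
going back to Leray \cite{L}. What we add is the observation that the rough
$L^2$ bound given by this identity suffices to close the equation for the wave
packet coefficient.

\section{Outline of the proof of Theorem~\ref{main}}

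Differentiation in $x$ turns \eqref{kp} into the local equation
\[
Pu+\tfrac12\partial_x^2(u^2)=0,
\qquad P=\partial_t\partial_x+\partial_x^4-\partial_y^2 .
\]
Let $\zeta(t,x,y)$ be a smooth complex function which vanishes for $(x,y)$
outside a fixed compact set. We test the equation against $\theta(t)\zeta$
with $\theta\in C_0^\infty(\R)$. Since $P$ equals its formal transpose and
$P(\theta\zeta)=\theta P\zeta+\theta'\zeta_x$, every solution
$u\in C(\R;L^2)$ satisfies
\begin{equation}\label{weak}
\frac{d}{dt}\int u\,\zeta_x=\int u\,P\zeta+\frac12\int u^2\zeta_{xx}.
\end{equation}

A constant background of height $\omega/\lambda$, where $\omega=\pm1$, moves a
wave of $x$ frequency $\lambda$ by $\omega t/\lambda$ in time $t$. This
changes its phase by an amount $|t|$, in a direction determined by $\omega$.
We exploit this in three steps.
\begin{enumerate}
\item We place a wave packet on such a background, and cut both off to a box
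of size $r\times r^2$ (Section~\ref{sec:data}).
\item We use \eqref{weak}, with $\zeta_x$ the background, to see that the
solution stays near the background in $L^2$ (Section~\ref{sec:bounds}).
\item We use \eqref{weak} again, with $\zeta$ the packet, to see that
$\int u\,\zeta_x$ rotates like $e^{i\omega t}$ (Section~\ref{sec:phase}).
\end{enumerate}

The background is small in $X$ if $r^{3/2}\ll\lambda$. The packet moves in the
$y$ direction at a speed comparable to $\lambda$, so it hardly changes its
position in the box in unit time if $\lambda\ll r^2$. We therefore fix
\[
r=n^3,\qquad\lambda=n^5,\qquad n=1,2,\dots
\]
All constants implicit in $\lesssim$ and $O(\cdot)$ are independent of $n$,
$\omega=\pm1$ and $t\in[-1,1]$.

\section{Construction of the initial data}\label{sec:data}

Choose real $\varphi,\psi\in C_0^\infty(\R^2)$ with $\|\varphi\|=1$ and
$\psi(x,y)=x^2/2$ near the support of $\varphi$. Put
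\[
a(x,y)=r^{-3/2}\varphi\Big(\frac xr,\frac y{r^2}\Big),\qquad
b(x,y)=\frac r\lambda\,(\partial_x\psi)\Big(\frac xr,\frac y{r^2}\Big).
\]
Then $\|a\|=1$, and
\begin{equation}\label{flat}
b_x=1/\lambda\quad\text{on the support of }a.
\end{equation}
By scaling, for fixed $j,k\ge0$,
\begin{equation}\label{scale}
\|\partial_x^j\partial_y^ka\|\lesssim r^{-j-2k},\qquad
\|\partial_x^j\partial_y^kb\|\lesssim\lambda^{-1}r^{5/2-j-2k},
\end{equation}
and the $L^\infty$ norms obey the same bounds multiplied by $r^{-3/2}$.
The packet is
\[
\chi=ae^{i\Phi},\qquad\Phi=\lambda x+\sqrt3\,\lambda^2y+4\lambda^3t .
\]
The Leibniz rule gives
\begin{equation}\label{chi}
\|\chi\|=1,\qquad
\|\partial_x^j\partial_y^k\chi\|\lesssim\lambda^{j+2k},\qquad
\|\chi_{xx}\|_{L^\infty}\lesssim\lambda^2r^{-3/2}.
\end{equation}
Moreover,
\begin{align*}
e^{-i\Phi}P\chi
&=\big[4i\lambda^3(\partial_x+i\lambda)+(\partial_x+i\lambda)^4
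-(\partial_y+i\sqrt3\,\lambda^2)^2\big]a\\
&=-6\lambda^2a_{xx}+4i\lambda a_{xxx}+a_{xxxx}
-2i\sqrt3\,\lambda^2a_y-a_{yy},
\end{align*}
because the coefficient of $a$ is $(-4+1+3)\lambda^4=0$ and that of $a_x$ is
$4i\lambda^3-4i\lambda^3=0$. The second cancellation is the one found in
\cite{KT2}: the group velocity has no $x$ component. Thus \eqref{scale} yields
\begin{equation}\label{Pchi}
\|P\chi\|\lesssim\lambda^2r^{-2}.
\end{equation}

For $\omega=\pm1$ we take the initial datum
\begin{equation}\label{data}
u^\omega(0)=h+\omega b_x,\qquad
h=\lambda^{-3}\operatorname{Im}\chi_{xx}(0).
\end{equation}
Both terms are second $x$ derivatives of real $C_0^\infty$ functions, so (E)
provides a solution $u^\omega$. Since
$\partial_x^{-1}h_y=\lambda^{-3}\operatorname{Im}\chi_{xy}(0)$ and
$\partial_x^{-1}\partial_yb_x=b_y$, the bounds \eqref{scale} and \eqref{chi}
give
\begin{equation}\label{size}
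\|h\|\lesssim\lambda^{-1},\qquad\|h\|_X\lesssim1,\qquad
\|b_x\|_X\lesssim\lambda^{-1}r^{3/2}=n^{-1/2}.
\end{equation}

\section{Bounds for the solutions}\label{sec:bounds}

The first bound is the standard consequence of the two conservation laws
(see \cite{Tom}). We include the proof for completeness.

\begin{lemma}\label{energy}
We have $\|u^\omega(t)\|_X\lesssim1$.
\end{lemma}

\begin{proof}
We first check the anisotropic Sobolev inequality
\begin{equation}\label{sob}
\int|f|^3\lesssim\|f\|^{3/2}\|f_x\|\,\|\partial_x^{-1}f_y\|^{1/2},
\qquad f\in X.
\end{equation}
By density we may assume that $\widehat f\in C_0^\infty(\{\xi\ne0\})$. Let
$M(y)=\int_\R f^2dx$ and $D(y)=\int_\R f_x^2\,dx$. From
$M'=-2\int_\R f_x\,\partial_x^{-1}f_y\,dx$ we get
$\sup M\le2\|f_x\|\|\partial_x^{-1}f_y\|$. From $\sup_xf^2\le2(MD)^{1/2}$ we
get $\int_\R|f|^3dx\lesssim(\sup M)^{1/2}M^{3/4}D^{1/4}$. H\"older's
inequality in $y$ now gives \eqref{sob}.

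By \eqref{size} and \eqref{sob}, the mass and the energy of $u=u^\omega$ are
$O(1)$. Hence $K^2=\|u_x(t)\|^2+\|\partial_x^{-1}u_y(t)\|^2$ satisfies
$K^2=2E(u)+\frac13\int u^3\lesssim1+K^{3/2}$, and so $K\lesssim1$.
\end{proof}

The second bound says that the background persists. It is larger than the
$L^2$ norm of the packet $h$ itself, but it will be enough.

\begin{lemma}\label{background}
The function $v=u^\omega-\omega b_x$ satisfies
$\|v(t)\|\lesssim r\lambda^{-3/2}$ for $|t|\le1$.
\end{lemma}

\begin{proof}
Write $u=u^\omega$. Expanding the squares, and using $v(0)=h$ and the
conservation of mass, we find
\begin{equation}\label{expand}
\|v(t)\|^2=\|h\|^2-2\omega\int\big(u(t)-u(0)\big)b_x .
\end{equation}
By \eqref{size}, $\|u(t)\|=\|u(0)\|\lesssim\lambda^{-1}r^{3/2}$. By
\eqref{scale} and its $L^\infty$ version,
\[
\|Pb\|=\|b_{xxxx}-b_{yy}\|\lesssim\lambda^{-1}r^{-3/2},\qquad
\|b_{xx}\|_{L^\infty}\lesssim\lambda^{-1}r^{-1}.
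\]
Therefore \eqref{weak} with $\zeta=b$ gives
\[
\Big|\frac d{dt}\int u\,b_x\Big|
\le\|u\|\|Pb\|+\|u\|^2\|b_{xx}\|_{L^\infty}
\lesssim\lambda^{-2}+r^2\lambda^{-3}.
\]
Integrate in time and insert this in \eqref{expand}. The lemma follows, since
$\|h\|^2\lesssim\lambda^{-2}\le r^2\lambda^{-3}$.
\end{proof}

\section{The difference between the two solutions}\label{sec:phase}

We distinguish the two solutions by the complex numbers
\[
\gamma^\omega(t)=\int u^\omega(t)\,\chi_x(t)=-\int u^\omega_x(t)\,\chi(t).
\]

\begin{lemma}\label{phase}
For $|t|\le1$ we have $\gamma^\omega(t)=\frac12e^{i\omega t}+O(n^{-1/2})$.
\end{lemma}

\begin{proof}
We drop the superscript $\omega$. By \eqref{flat}, on the support of $a$,
\[
u=\frac\omega\lambda+v,\qquad
\frac{u^2}2=\frac1{2\lambda^2}+\frac\omega\lambda\,v+\frac{v^2}2 .
\]
The functions $\chi_x$, $\chi_{xx}$ and $P\chi$ have integral zero, being sums
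of spatial derivatives of compactly supported functions. The constants above
therefore contribute nothing to \eqref{weak} with $\zeta=\chi$. We obtain
$\gamma=\int v\chi_x$ and
\[
\gamma'-i\omega\gamma=\int v\,P\chi
+\frac\omega\lambda\int v\,(\chi_{xx}-i\lambda\chi_x)
+\frac12\int v^2\chi_{xx}.
\]
Here $\chi_{xx}-i\lambda\chi_x=(i\lambda a_x+a_{xx})e^{i\Phi}$ has $L^2$ norm
$O(\lambda/r)$. By \eqref{chi}, \eqref{Pchi} and Lemma~\ref{background},
\begin{align*}
|\gamma'-i\omega\gamma|
&\lesssim\frac{\lambda^2}{r^2}\|v\|+\frac1r\|v\|
+\frac{\lambda^2}{r^{3/2}}\|v\|^2\\
&\lesssim\frac{\lambda^{1/2}}r+\frac1{\lambda^{3/2}}+\frac{r^{1/2}}\lambda
\lesssim n^{-1/2}.
\end{align*}
Integrating $(e^{-i\omega t}\gamma)'$ gives
$\gamma(t)=e^{i\omega t}\gamma(0)+O(n^{-1/2})$.

It remains to compute $\gamma(0)=\int h\chi_x(0)$. At $t=0$, up to errors of
size $O(\lambda^{-1})$ in $L^2$, we have $\lambda h=-a\sin\Phi$ and
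$\lambda^{-1}\chi_x=iae^{i\Phi}$. Hence
\[
\gamma(0)=\frac12\int a^2\big(1-e^{2i\Phi}\big)+O(\lambda^{-1})
=\frac12+O(\lambda^{-1}),
\]
since $\|a\|=1$ and one integration by parts in $x$ gives
$|\int a^2e^{2i\Phi}|\le\lambda^{-1}\|a\|\|a_x\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For each $n$, let $u_n$ and $\widetilde u_n$ be the solutions $u^\omega$ with
$\omega=1$ and $\omega=-1$. Lemma~\ref{energy} gives \eqref{bounded}. The data
differ by $2b_x$, so \eqref{close} follows from \eqref{size}. Finally, since
$\|\chi\|=1$, the Cauchy--Schwarz inequality and Lemma~\ref{phase} give, for
$|t|\le1$,
\begin{equation}\label{final}
\big\|\partial_x\big(u_n(t)-\widetilde u_n(t)\big)\big\|
\ge\Big|\int\big(u_n(t)-\widetilde u_n(t)\big)\chi_x(t)\Big|
=|\sin t|+O(n^{-1/2}).
\end{equation}
This proves \eqref{apart}.
\end{proof}

\begin{remark}
As in \cite{KT2}, the separation already occurs in the part $\|u_x\|$ of the
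energy norm. It also occurs in every ball of $X$ centered at the origin.
Indeed, if $h$ is replaced by $\varepsilon h$ with $0<\varepsilon\le1$, then
the data have norm $O(\varepsilon+n^{-1/2})$, and the same proof gives
\eqref{final} with $\varepsilon|\sin t|$ in place of $|\sin t|$.
\end{remark}

\begin{remark}
Statement (E) served only to produce solutions. Neither uniqueness nor higher
regularity was used. Estimate \eqref{final} holds for any two distributional
solutions with the data \eqref{data} which are weakly continuous in $L^2$ and
satisfy $\|u(t)\|\le\|u(0)\|$. For such solutions \eqref{weak} holds after
integration in time, and \eqref{expand} holds with $\le$, which is all that
the proof requires.
\end{remark}

\begin{thebibliography}{99}

\bibitem{HIT} B. Harrop-Griffiths, M. Ifrim and D. Tataru,
\emph{The lifespan of small data solutions to the KP-I},
Int. Math. Res. Not. 2017, no.~1, 1--28; arXiv:1409.4487.

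\bibitem{IT} M. Ifrim and D. Tataru,
\emph{Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in
one space dimension}, Nonlinearity 28 (2015), 2661--2675.

\bibitem{IKT} A. D. Ionescu, C. E. Kenig and D. Tataru,
\emph{Global well-posedness of the KP-I initial-value problem in the energy
space}, Invent. Math. 173 (2008), 265--304; arXiv:0705.4239.

\bibitem{K} C. E. Kenig,
\emph{On the local and global well-posedness theory for the KP-I equation},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 827--838.

\bibitem{KT1} H. Koch and N. Tzvetkov,
\emph{Nonlinear wave interactions for the Benjamin--Ono equation},
Int. Math. Res. Not. 2005, no.~30, 1833--1847; arXiv:math/0411434.

\bibitem{KT2} H. Koch and N. Tzvetkov,
\emph{On finite energy solutions of the KP-I equation},
Math. Z. 258 (2008), 55--68; arXiv:math/0603746.

\bibitem{L} J. Leray,
\emph{Sur le mouvement d'un liquide visqueux emplissant l'espace},
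Acta Math. 63 (1934), 193--248.

\bibitem{MST1} L. Molinet, J.-C. Saut and N. Tzvetkov,
\emph{Global well-posedness for the KP-I equation},
Math. Ann. 324 (2002), 255--275; correction, Math. Ann. 328 (2004), 707--710.

\bibitem{MST2} L. Molinet, J.-C. Saut and N. Tzvetkov,
\emph{Well-posedness and ill-posedness results for the
Kadomtsev--Petviashvili-I equation}, Duke Math. J. 115 (2002), 353--384.

\bibitem{R} T. Robert,
\emph{Remark on the semilinear ill-posedness for a periodic higher order KP-I
equation}, arXiv:1805.02052 (2018).

\bibitem{Tom} M. M. Tom,
\emph{On a generalized Kadomtsev--Petviashvili equation},
Contemp. Math. 200, Amer. Math. Soc., 1996, 193--210.

\end{thebibliography}
\end{document}
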